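\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\flex}{flex}
\DeclareMathOperator{\freq}{freq}
\DeclareMathOperator{\cdes}{cdes}
\DeclareMathOperator{\stat}{stat}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\bin}{bin}
\DeclareMathOperator{\Ap}{Ap}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Hilb}{Hilb}
\newcommand{\W}{\mathrm{W}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sA}{\mathsf{A}}
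\newcommand{\sD}{\mathsf{D}}
\newcommand{\Yo}{Y_{\mathrm{old}}}
\newcommand{\Yn}{Y_{\mathrm{new}}}

\title[A Bijection and a Module for Refined Cyclic Sieving]
{A Bijection and a Graded Module \\ for Refined Cyclic Sieving on Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ahlbach--Swanson \cite{AS18a} proved that the major index gives a cyclic sieving phenomenon for rotation on words of fixed content and \textit{cyclic descent type}. They asked for an explicit bijection carrying their statistic $\flex$ to the major index modulo the length, and for a representation-theoretic interpretation. We answer both questions.

We attach a set of integers to each necklace and construct a polynomial-time bijection from words to the elements of the \textit{Ap\'ery sets} of these sets. It records the major index exactly. Reducing modulo the length gives the requested bijection, and taking generating functions gives a product formula where previously there was only a congruence.

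The same construction, performed on algebraic curves, realizes the words as a fiber of an explicit complete intersection on which rotation acts by scaling. The special fiber yields a graded version of the permutation representation whose Hilbert series is the major index generating function.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The cyclic sieving phenomenon of Reiner, Stanton, and White \cite{RSW04} encodes the orbit structure of a cyclic action in a polynomial. One of its basic instances is rotation of words of fixed content, with the major index generating function. This instance comes from Springer's theory of regular elements \cite{Spr74}, and it underlies the Kra\'skiewicz--Weyman rule \cite{KW01} for the irreducible multiplicities in the free Lie algebra; see \cite{AS18b}. Ahlbach and Swanson \cite{AS18a} discovered that it persists on much smaller sets of words, which carry no action of the symmetric group and to which Springer's theory does not apply. Our purpose is to explain their theorem, first bijectively and then algebraically.

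\begin{defn}
Let the cyclic group $C_n = \langle \sigma \rangle$ act on a finite set $W$, and let $\omega$ be a primitive $n$-th root of unity. A triple $(W, C_n, f(q))$ with $f(q) \in \bN[q]$ exhibits the \textit{cyclic sieving phenomenon (CSP)} if $f(\omega^j)$ is the number of fixed points of $\sigma^j$ for every $j$.
\end{defn}

We write $W^{\stat}(q) \coloneqq \sum_{w \in W} q^{\stat(w)}$. Let $\W_{\alpha,\delta}$ be the set of words of length $n$ with content $\alpha$ and cyclic descent type $\delta$; the definitions are recalled in Section~\ref{sec:comb}. A rotation orbit $N$ is a \textit{necklace}, and its \textit{frequency} is $\freq(N) \coloneqq n/\#N$. The statistic $\flex$ gives the words of a necklace of frequency $f$, in lexicographic order, the values $0, f, 2f, \ldots, n-f$.

\begin{thm}[{\cite[Theorems~1.5 and~8.4]{AS18a}}]
\label{thm:AS}
The triple $(\W_{\alpha,\delta}, C_n, \W_{\alpha,\delta}^{\maj}(q))$ exhibits the CSP. Equivalently, $\maj$ and $\flex$ have the same distribution modulo $n$ on $\W_{\alpha,\delta}$.
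\end{thm}

The proof in \cite{AS18a} passes from a subgroup to $C_n$ by averaging, and it does not produce a bijection. Finding one is \cite[Problem~8.5]{AS18a}. If the number of cyclic descents is coprime to $n$, it suffices to rotate each word. In general a bijection has to move words between necklaces, and even between necklaces of different frequencies; see Example~\ref{ex:intro}. The closest earlier bijection is due to Chan \cite{Cha19}, who used finite fields to match binary necklaces of odd length $n$ with subsets of $\bZ/n$ summing to zero. It does not keep track of content, and versions which do are posed as problems in \cite[Problem~3.4]{AS18b} and \cite[\S2.4]{DE26}.

Our main result keeps track of the content, the cyclic descent type, and the actual value of the major index.

\begin{thm}
\label{thm:main}
There are explicit sets $S_N \subset \bN$, one for each necklace $N \subset \W_{\alpha,\delta}$, and an explicit map $\nu$ from $\W_{\alpha,\delta}$ to its set of necklaces, with the following properties.
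\begin{enumerate}
\item[(i)] $S_N$ consists of all but finitely many of the non-negative multiples of $\freq(N)$, and $S_N + n \subset S_N$.
\item[(ii)] The map $w \mapsto (\nu(w), \maj(w))$ is a bijection
\[
  \W_{\alpha,\delta} \longrightarrow \{ (N,d) : d \in S_N, \ d-n \notin S_N \}.
\]
\item[(iii)] This bijection and its inverse are computable in time polynomial in $n$.
\end{enumerate}
\end{thm}

By (i) and (ii), the major indices of the words in $\nu^{-1}(N)$ run once through the multiples of $\freq(N)$ modulo $n$. These are the values of $\flex$ on $N$, so we obtain a solution to the problem of Ahlbach--Swanson.

\begin{cor}
\label{cor:flex}
For $w \in \W_{\alpha,\delta}$ in the necklace $N$, let $\varphi(w)$ be the unique word in $\nu^{-1}(N)$ with
\[ \maj(\varphi(w)) \equiv \flex(w) \pmod n. \]
Then $\varphi \colon \W_{\alpha,\delta} \to \W_{\alpha,\delta}$ is a bijection, and $\varphi$ and $\varphi^{-1}$ are computable in polynomial time.
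\end{cor}

\begin{ex}
\label{ex:intro}
For $\alpha = (2,2,2)$ and $\delta = (0,2,0)$ there are two necklaces. The major index is always odd on $[123123]$ and always even on $[121233]$, so neither exhibits the CSP alone. Our construction gives $S_{[123123]} = \{4,6,8,\ldots\}$, $S_{[121233]} = \{2,3,4,\ldots\}$, and
\begin{align*}
\nu^{-1}([123123]) &= \{123312,\ 331212,\ 233121\}, \\
\nu^{-1}([121233]) &= \{121233,\ 123123,\ 312123,\ 312312,\ 212331,\ 231231\}.
\end{align*}
The major indices are $4,6,8$ in the first row and $2,3,4,5,6,7$ in the second. For instance, $\flex(231231) = 2$ and $\varphi(231231) = 233121$.
\end{ex}

A product formula for $\W_{\alpha,\delta}^{\maj}(q)$ modulo $q^n-1$ appears in \cite[\S5]{AS18a}. The proof of Theorem~\ref{thm:main} gives one for the polynomial itself. Suppose $\alpha = (\alpha_1,\ldots,\alpha_m)$ has positive parts and $\W_{\alpha,\delta} \neq \varnothing$, and set
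\begin{equation}
\label{eq:params}
  r_\ell \coloneqq \alpha_\ell - \delta_\ell, \qquad
  k_\ell \coloneqq \delta_1 + \cdots + \delta_\ell, \qquad
  a_\ell \coloneqq r_1 + \cdots + r_\ell.
\end{equation}

\begin{thm}
\label{thm:product}
With $\eta \coloneqq \sum_{\ell=2}^m \delta_\ell (k_\ell - 1)$, we have
\[
  \W_{\alpha,\delta}^{\maj}(q)
  = q^{\eta} \, \frac{1-q^n}{1-q^{\alpha_1}}
    \prod_{\ell=2}^m \binom{a_{\ell-1}}{\delta_\ell}_q \binom{k_\ell + r_\ell - 1}{r_\ell}_q.
\]
\end{thm}

The second question in \cite{AS18a}, raised after Theorem~1.5 there, asks for a representation-theoretic interpretation. If $H$ is a graded vector space, let $\sigma$ act on its degree $d$ component by $\omega^d$.

\begin{thm}
\label{thm:module}
Let $R$ be the graded algebra of Definition~\ref{def:R}, with its homogeneous elements $\theta$ of degree $n$ and $\Delta$ of degree $\eta$.
\begin{enumerate}
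\item[(i)] $R$ is a reduced complete intersection, and it is free of finite rank over $\bC[\theta]$.
\item[(ii)] The fiber $\theta = 1$ is reduced, and its points form a $C_n$-set isomorphic to $\W_{\alpha,\delta}$.
\item[(iii)] The graded module $H_{\alpha,\delta} \coloneqq \Delta R / \theta \Delta R$ has Hilbert series $\W_{\alpha,\delta}^{\maj}(q)$, and $H_{\alpha,\delta} \cong \bC \W_{\alpha,\delta}$ as representations of $C_n$.
\end{enumerate}
\end{thm}

Taking traces in (iii) gives Theorem~\ref{thm:AS}. The comparison of a general fiber with a special one is the mechanism behind Springer's theorem, and it was developed into a method for proving CSP's by Oh and Rhoades \cite{OR22}. What is new here is the algebra to which it is applied.

Our starting point is the insertion of letters into falls and runs from \cite[\S5]{AS18a}. We regard each insertion as gluing a binary necklace of frequency $f'$ to a necklace of frequency $f$ along a circle of $c$ positions. The result is $c/\lcm(f,f')$ necklaces of frequency $\gcd(f,f')$. We show that sets of integers and algebraic curves can be glued according to the same rule. The binary necklaces involved are shorter than the original words, so they can be treated by the same method recursively. We use neither Theorem~\ref{thm:AS} nor any other CSP.

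The work in \cite{AS18a} was motivated by Thrall's problem on the higher Lie modules; see \cite{HJKY26} for recent progress. We do not solve that problem. Our results bear only on its one-row case, as explained in Remark~\ref{rem:KW}.

Section~\ref{sec:comb} fixes notation. In Section~\ref{sec:apery} we glue sets of integers, and in Section~\ref{sec:insertion} we glue necklaces and compute the effect on the major index. Section~\ref{sec:labeling} combines the two to prove Theorems~\ref{thm:main} and~\ref{thm:product}. In Section~\ref{sec:module} we glue curves and prove Theorem~\ref{thm:module}.

\section{Combinatorial Background}
\label{sec:comb}

A \textit{word} is a sequence $w = w_1 \cdots w_n$ of positive integers. Its \textit{content} is the sequence $\alpha$ in which $\alpha_j$ counts the letters equal to $j$. We write $\W_\alpha$ for the set of words of content $\alpha$, which is empty if $\alpha$ has a negative part. Rotation is given by $\sigma w \coloneqq w_n w_1 \cdots w_{n-1}$, and $[w]$ is the necklace of $w$.

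It will be convenient to work with the spaces between letters. For $0 \le i < n$, \textit{gap} $i$ of $w$ lies between $w_i$ and $w_{i+1}$, where $w_0 \coloneqq w_n$. Gap $0$ is the \textit{cut}. Gap $i$ is a \textit{descent} if $w_i > w_{i+1}$ and an \textit{ascent} otherwise. Thus our descents are cyclic, and our ascents are cyclic and weak. Let $\cdes(w)$ be the number of descents. The \textit{major index} $\maj(w)$ is the sum of the indices of the descents. This is the usual major index, since the cut contributes $0$. The index of a gap is the number of gaps before it, so
\begin{equation}
\label{eq:majpairs}
  \maj(w) = \binom{\cdes(w)}{2} + \#\{ i<j : \text{gap $i$ is an ascent, gap $j$ is a descent} \}.
\end{equation}

\begin{defn}[{\cite[\S4]{AS18a}}]
Let $w^{(\ell)}$ be the word obtained from $w$ by deleting the letters larger than $\ell$. The \textit{cyclic descent type} of $w$ is the sequence $\delta$ determined by $\delta_1 + \cdots + \delta_\ell = \cdes(w^{(\ell)})$ for all $\ell$. The set of words in $\W_\alpha$ with cyclic descent type $\delta$ is $\W_{\alpha,\delta}$.
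\end{defn}

Relabeling the letters in an order-preserving way affects none of our statistics. We therefore assume, whenever we write $\W_{\alpha,\delta}$, that $\alpha$ has positive parts and that the set is non-empty. In the notation of \eqref{eq:params}, the word $w^{(\ell)}$ then has $k_\ell$ descents and $a_\ell$ ascents. We have $a_\ell \ge 1$ for all $\ell$, and $k_\ell \ge 1$ for $\ell \ge 2$.

Let $\inv(w) \coloneqq \#\{ i<j : w_i > w_j \}$. On \textit{binary} words, meaning words in the letters $1$ and $2$, the generating function of $\inv$ is the $q$-binomial coefficient,
\begin{equation}
\label{eq:qbinom}
  \W_{(\beta_1,\beta_2)}^{\inv}(q) = \binom{\beta_1+\beta_2}{\beta_1}_q.
\end{equation}
We need Foata's transformation \cite{Foa68} only for binary words, where it has the following description; see \cite{SS12}.

\begin{lem}
\label{lem:foata}
Let $\phi$ fix the empty word and the word $1$, and set
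\[
  \phi(v2) \coloneqq \phi(v)2, \qquad
  \phi(v11) \coloneqq 1\phi(v1), \qquad
  \phi(v21) \coloneqq 2\phi(v)1.
\]
Then $\phi$ is a bijection on binary words. It preserves the content and the last letter, and $\inv(\phi(v)) = \maj(v)$.
\end{lem}

\begin{proof}
Induct on the length. In each length at least $2$, the three rules produce, once each, the words ending in $2$, the words of the form $1 \cdots 1$, and the words of the form $2 \cdots 1$. The first two rules change neither statistic. The third increases both by one more than the length of $v$.
\end{proof}

\section{Ap\'ery Sets and a Gluing Lemma}
\label{sec:apery}

This section is about sets of integers. The following terminology is borrowed from the theory of numerical semigroups \cite{Ape46}.

\begin{defn}
For $f \ge 1$, an \textit{$f$-set} is a subset $S \subset f\bN$ such that $f\bN \setminus S$ is finite. Write $S(q) \coloneqq \sum_{d \in S} q^d$. For $p \in \bN$, we call $S$ \textit{$p$-stable} if $S + p \subset S$, and in that case its \textit{Ap\'ery set} is
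\[ \Ap_p(S) \coloneqq S \setminus (S+p). \]
\end{defn}

If an $f$-set $S$ is $p$-stable, then $f \mid p$, and $\Ap_p(S)$ has generating function $(1-q^p)S(q)$. When $p>0$, the set $\Ap_p(S)$ contains exactly one integer in each of the classes $0, f, \ldots, p-f$ modulo $p$. If $S$ is both $p$-stable and $p'$-stable, then the chain $S \supset S+p \supset S+p+p'$ gives
\begin{equation}
\label{eq:apadd}
  \Ap_{p+p'}(S) = \Ap_p(S) \sqcup \bigl( p + \Ap_{p'}(S) \bigr).
\end{equation}

\begin{lem}
\label{lem:gluesets}
Let $S$ be an $f$-set and $S'$ an $f'$-set, both $c$-stable for some $c \ge 1$. Put $h \coloneqq c/\lcm(f,f')$, and define $\mu \colon \bZ \to \bZ$ and $T_1,\ldots,T_h$ by
\[
  \sum_d \mu(d) q^d = (1-q^c) S(q) S'(q), \qquad T_j \coloneqq \{ d : \mu(d) \ge j \}.
\]
\begin{enumerate}
\item[(i)] Each $T_j$ is a $\gcd(f,f')$-set, and $\sum_{j=1}^h T_j(q) = (1-q^c)S(q)S'(q)$.
\item[(ii)] If $S$ is $p$-stable, then so is each $T_j$, and there is a bijection
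\[
  \Ap_p(S) \times \Ap_c(S') \longrightarrow \{ (j,d) : 1 \le j \le h, \ d \in \Ap_p(T_j) \}.
\]
It sends the $i$-th pair with sum $d$, in order of increasing first coordinate, to $(\mu(d-p)+i, \, d)$.
\end{enumerate}
The sets $T_j$ are unchanged when $S$ and $S'$ are exchanged, so (ii) also applies with their roles reversed.
\end{lem}

\begin{proof}
We have
\[
  0 \le \mu(d) = \#\{ x' \in \Ap_c(S') : d - x' \in S \}
  \le \#\{ x' \in \Ap_c(S') : x' \equiv d \ (\mathrm{mod}\ f) \},
\]
with equality on the right for large $d$. The last set corresponds to the classes modulo $c$ which are $0$ modulo $f'$ and $d$ modulo $f$. By the Chinese remainder theorem, there are $h$ such classes if $\gcd(f,f') \mid d$ and none otherwise. This proves (i).

For (ii), the difference $\mu(d) - \mu(d-p)$ is the coefficient of $q^d$ in $(1-q^p)S(q) \cdot (1-q^c)S'(q)$. Hence it is the number of pairs in $\Ap_p(S) \times \Ap_c(S')$ with sum $d$. In particular it is non-negative, so each $T_j$ is $p$-stable. Finally, $d \in \Ap_p(T_j)$ if and only if $\mu(d-p) < j \le \mu(d)$.
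\end{proof}

\begin{ex}
If $S = 2\bN$, $S' = 3\bN$, and $c = 12$, then $h=2$ and $\mu$ has generating function $(1+q^3+q^6+q^9)/(1-q^2)$. Thus $T_1 = \{0,2,3,4,\ldots\}$ and $T_2 = \{6,8,9,10,\ldots\}$. This shows why we cannot restrict attention to arithmetic progressions.
\end{ex}

\section{Insertion into Gaps}
\label{sec:insertion}

We now build $\W_{\alpha,\delta}$ from a constant word by two kinds of steps. These are the insertions into falls and runs of \cite[\S5]{AS18a}. There they are applied only to words ending in $1$, whereas we must allow the cut to be anywhere.

\subsection{Two Insertion Steps}

Let $X$ be a non-empty set of words of one content which is closed under rotation. Suppose each word in $X$ has $k$ descents and $a \ge 1$ ascents. Fix a letter $*$, the \textit{star}, larger than all letters used in $X$. If deleting the stars from a word $w$ leaves a word $\overline{w} \in X$, then every star lies in some gap of $\overline{w}$. Stars at either end of $w$ lie in the cut.

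\begin{defn}
For $0 \le e \le a$, let $\sA_e(X)$ be the set of words $w$ with $e$ stars such that $\overline{w} \in X$ and the stars lie in distinct ascents of $\overline{w}$. For $e \ge 0$ and $k \ge 1$, let $\sD_e(X)$ be the set of words $w$ with $e$ stars such that $\overline{w} \in X$ and the stars lie in descents of $\overline{w}$, not necessarily distinct.
\end{defn}

In step $\sA_e$, a star splits an ascent into an ascent followed by a descent, and we call the gap after each star \textit{new}. In step $\sD_e$, a block of $j$ stars splits a descent into $j$ ascents followed by a descent, and we call the gap before each star \textit{new}. All other gaps of $w$ are \textit{old}. The old gaps correspond to the gaps of $\overline{w}$, with ascents corresponding to ascents and descents to descents.

\begin{lem}
\label{lem:steps}
Suppose $m \ge 2$, and let $\alpha'$ and $\delta'$ be $\alpha$ and $\delta$ without their last parts. Replacing the stars of both steps by $m$ gives a bijection
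\[ \sD_{r_m}(\sA_{\delta_m}(\W_{\alpha',\delta'})) \longrightarrow \W_{\alpha,\delta} \]
which commutes with rotation and preserves the positions of the descents.
\end{lem}

\begin{proof}
Let $w \in \W_\alpha$ and $u = w^{(m-1)}$. The letters $m$ in a given gap of $u$ form a cyclically consecutive block of $w$. A non-empty block adds one descent if it lies in an ascent of $u$, and none otherwise. Hence $w \in \W_{\alpha,\delta}$ if and only if $u \in \W_{\alpha',\delta'}$ and exactly $\delta_m$ ascents of $u$ contain a non-empty block. The inverse map makes the cyclically first letter of each of these $\delta_m$ blocks a star of the first step, and every other $m$ a star of the second step. Whenever two stars are cyclically adjacent, the later one belongs to the second step. The gap between them is therefore an ascent both before and after the replacement.
\end{proof}

We use Lemma~\ref{lem:steps} to identify its two sides. Thus $\W_{\alpha,\delta}$ arises from $\{1^{\alpha_1}\}$ by the steps $\sA_{\delta_2}, \sD_{r_2}, \ldots, \sA_{\delta_m}, \sD_{r_m}$.

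\begin{nota}
\label{not:step}
Let $X'$ be $\sA_e(X)$ or $\sD_e(X)$. We treat both steps at once by means of the following table.
\[
\begin{array}{c|c|c|c|c|c|c|c}
\text{step} & \text{active gaps} & c & o & s & \beta & \Yo & \Yn \\ \hline
\sA_e & \text{ascents} & a & k & e(k+e-1) & (e,a-e) & \W_{(e,a-e)} & \W_{(e-1,a-e)} \\
\sD_e & \text{descents} & k & 0 & 0 & (k,e) & \W_{(k-1,e)} & \W_{(k,e-1)}
\end{array}
\]
Every word in $X$ or $X'$ has $c \ge 1$ active gaps, and the active gaps of a word in $X'$ are old.

For $w \in X'$, define $\bin(w) \in \W_\beta$ by reading the gaps of $w$ in order, starting with the cut. In step $\sA_e$, write $1$ for each ascent followed by a star and $2$ for each other ascent. In step $\sD_e$, write $1$ for each descent and $2$ for each new gap.
\end{nota}

\subsection{Gluing Necklaces}

The necklaces $[\overline{w}]$ and $[\bin(w)]$ depend only on $[w]$. We say that $[w]$ \textit{lies over} this pair.

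\begin{lem}
\label{lem:gluenecklaces}
Let $M \subset X$ and $B \subset \W_\beta$ be necklaces with frequencies $f$ and $f'$. Exactly $c/\lcm(f,f')$ necklaces of $X'$ lie over $(M,B)$, and each has frequency $\gcd(f,f')$.
\end{lem}

\begin{proof}
Let $Z$ be the set of words with active cut whose necklace lies over $(M,B)$. Let $M_0$ be the set of words in $M$ with active cut. Let $B_0$ be $B$ in step $\sA_e$, and the set of words in $B$ beginning with $1$ in step $\sD_e$. Then $\#M_0 = c/f$ and $\#B_0 = c/f'$. The map $w \mapsto (\overline{w}, \bin(w))$ is a bijection $Z \to M_0 \times B_0$, since $\bin(w)$ specifies the number of stars in each active gap of $\overline{w}$, and the requirement that the cut be active specifies the end of $w$ at which any stars in the cut are placed.

Moving the cut to the next active gap permutes $Z$. On $M_0 \times B_0$, this permutation is the product of a single cycle on $M_0$ and a single cycle on $B_0$. It therefore has $\gcd(c/f,c/f') = c/\lcm(f,f')$ orbits, each of size $\lcm(c/f,c/f') = c/\gcd(f,f')$. On the other hand, its orbits are the sets $N \cap Z$ for $N$ over $(M,B)$, and $\#(N \cap Z) = c/\freq(N)$.
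\end{proof}

\subsection{The Change in the Major Index}

The effect of a step on $\maj$ depends on which step created the cut, so we record this information.

\begin{defn}
\label{def:types}
Suppose $X$ is built from a constant word by a sequence of steps. We give each gap of each word of $X$ a \textit{type}, drawn from a totally ordered set. All gaps of the constant word have a single ascent type. At each step, old gaps keep their types and the new gaps receive a new type.
\begin{itemize}
\item In step $\sA_e$, this is a descent type, and it is placed first in the order.
\item In step $\sD_e$, this is an ascent type, and it is placed immediately after the descent types.
\end{itemize}
Let $c_t$ be the number of gaps of type $t$ in any word of $X$, and let $o_t \coloneqq \sum_{t'<t} c_{t'}$ be the \textit{offset} of $t$. Let $X_t$ be the set of words whose cut has type $t$. The \textit{reduced major index} of $w \in X_t$ is
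\[ \red(w) \coloneqq \maj(w) - o_t. \]
\end{defn}

Descent types always precede ascent types. Hence, in Notation~\ref{not:step}, the active types of $X$ form an interval in the order. Their numbers $c_t$ sum to $c$, and the first of them has offset $o$. Write $X_{\mathrm{act}}$ for the set of words in $X$ with active cut.

\begin{lem}
\label{lem:maj}
For each type $t$ of $X$ there is a bijection $X'_t \to X_t \times \Yo$, $w \mapsto (\overline{w}, y)$, with
\begin{equation}
\label{eq:old}
  \red(w) = \red(\overline{w}) + \inv(y) + s.
\end{equation}
For the new type $t$ there is a bijection $X'_t \to X_{\mathrm{act}} \times \Yn$, $w \mapsto (\overline{w}, y)$, with
\begin{equation}
\label{eq:new}
  \red(w) = (\maj(\overline{w}) - o) + \inv(y) + s.
\end{equation}
\end{lem}

\begin{proof}
\textit{Step $\sA_e$.} Suppose the cut of $w$ is old, so that $w$ does not end in a star, and take $y \coloneqq \bin(w)$. Each pair in $X \times \Yo$ arises from exactly one such $w$. The list of gaps of $w$ is obtained from that of $\overline{w}$ by putting a descent just after the $j$-th ascent whenever $y_j = 1$. By \eqref{eq:majpairs},
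\begin{equation}
\label{eq:Aold}
\begin{split}
  \maj(w) - \maj(\overline{w})
  &= \binom{k+e}{2} - \binom{k}{2} + \sum_{j : y_j = 1} j \\
  &= ke + \binom{e}{2} + \binom{e+1}{2} + \inv(y) = s + e + \inv(y).
\end{split}
\end{equation}
The offset of each old type has increased by $e$, which gives \eqref{eq:old}.

Suppose instead that the cut of $w$ is new, so that $w$ ends in a star. Rotation identifies these words with those beginning with a star, and it does not change $\overline{w}$. Write $\bin(\sigma w) = 1y$. By the first case, $w \mapsto (\overline{w},y)$ is a bijection onto $X_{\mathrm{act}} \times \Yn$. The last gap of $w$ is an ascent, so rotating increases the index of each of the $k+e$ descents by one. Applying \eqref{eq:Aold} to $\sigma w$ gives $\maj(w) = \maj(\overline{w}) - k + \inv(y) + s$. This is \eqref{eq:new}, since the new type has offset $0$.

\textit{Step $\sD_e$.} The map $w \mapsto (\overline{w}, \bin(w))$ is a bijection from $X'$ to the set of pairs $(u,v) \in X \times \W_{(k,e)}$ in which $v$ ends in $1$ whenever the cut of $u$ is an ascent. Indeed, the $2$'s immediately before the $j$-th $1$ of $v$ stand for stars in the $j$-th descent of $u$. If the first descent is the cut, then the initial $2$'s of $v$ stand for stars at the beginning of $w$, and the final $2$'s stand for stars at the end.

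The old gaps of $w$ occur in the same order as the gaps of $\overline{w}$, and the new gaps are ascents. Thus \eqref{eq:majpairs} gives $\maj(w) = \maj(\overline{w}) + \inv(\bin(w))$. We define $y$ according to the following three cases.
\[
\begin{array}{c|c|c|c|c}
\text{cut of } w & \text{cut of } \overline{w} & \bin(w) & \inv(\bin(w)) & \text{offset of the type} \\ \hline
\text{old descent} & \text{descent} & 1y & \inv(y) & \text{unchanged} \\
\text{old ascent} & \text{ascent} & y1 & \inv(y) + e & \text{increased by } e \\
\text{new} & \text{descent} & 2y & \inv(y) + k & \text{equal to } k
\end{array}
\]
In the first two rows $y$ ranges over $\Yo$, and we obtain \eqref{eq:old}. In the third row $y$ ranges over $\Yn$, and we obtain \eqref{eq:new}.
\end{proof}

\section{Labeling Words by Necklaces}
\label{sec:labeling}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:product}. The induction requires a version of Theorem~\ref{thm:main} for each type separately.

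\subsection{Labelings}

\begin{defn}
Let $X$ be as in Definition~\ref{def:types}. A \textit{labeling} of $X$ consists of the following data.
\begin{enumerate}
\item[(a)] For each necklace $N \subset X$, a $\freq(N)$-set $S_N$ which is $c_t$-stable for every type $t$. We write $\Ap_p(X) \coloneqq \{ (N,d) : d \in \Ap_p(S_N) \}$.
\item[(b)] A map $\nu$ from $X$ to its set of necklaces such that, for every type $t$, the map $w \mapsto (\nu(w), \red(w))$ is a bijection $X_t \to \Ap_{c_t}(X)$.
\end{enumerate}
\end{defn}

A constant word of length $n$ has the labeling with $S_N = n\bN$.

\begin{lem}
\label{lem:interval}
Suppose $X$ is labeled. Let $J$ be an interval of types with least element $t_0$, and let $p \coloneqq \sum_{t \in J} c_t$. Then $w \mapsto (\nu(w), \maj(w) - o_{t_0})$ is a bijection $\bigsqcup_{t \in J} X_t \to \Ap_p(X)$.
\end{lem}

\begin{proof}
Iterating \eqref{eq:apadd} gives $\Ap_p(S_N) = \bigsqcup_{t \in J} (o_t - o_{t_0} + \Ap_{c_t}(S_N))$.
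\end{proof}

Labelings of binary words will be used in the following form.

\begin{lem}
\label{lem:binary}
Let $\beta = (\beta_1,\beta_2) \neq (0,0)$. If both parts are positive, suppose every $\W_{\beta,(0,k)}$ is labeled. Then each necklace $B \subset \W_\beta$ carries a $\freq(B)$-set $S_B$, which is $\beta_1$-stable and $\beta_2$-stable, and there are bijections
\begin{gather*}
  \W_{\beta} \to \Ap_{\beta_1+\beta_2}(\W_\beta), \\
  \W_{(\beta_1-1,\beta_2)} \to \Ap_{\beta_1}(\W_\beta), \qquad
  \W_{(\beta_1,\beta_2-1)} \to \Ap_{\beta_2}(\W_\beta),
\end{gather*}
each sending a word $y$ to a pair of the form $(B, \inv(y))$.
\end{lem}

\begin{proof}
If one part is zero, take $S_B = (\beta_1+\beta_2)\bN$. Each of the three maps is then between two empty sets or two singletons.

Otherwise, take $S_B$ from the given labelings. The set $\W_{\beta,(0,k)}$ has three types, with $c_t = k, \, \beta_2-k, \, \beta_1$ in that order. Gaps of the first two types follow a $2$, and gaps of the third follow a $1$. Apply Lemma~\ref{lem:interval} and take the union over $k$. We find that $v \mapsto (\nu(v), \maj(v))$ sends $\W_\beta$ bijectively to $\Ap_{\beta_1+\beta_2}(\W_\beta)$, and the words ending in $2$ bijectively to $\Ap_{\beta_2}(\W_\beta)$. Likewise, $v \mapsto (\nu(v), \maj(v)-\beta_2)$ sends the words ending in $1$ bijectively to $\Ap_{\beta_1}(\W_\beta)$.

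For the three maps in the statement, take $v = \phi^{-1}(y)$, $\phi^{-1}(y1)$, and $\phi^{-1}(y2)$, respectively. The result follows from Lemma~\ref{lem:foata}, since $\inv(y1) = \inv(y) + \beta_2$ and $\inv(y2) = \inv(y)$.
\end{proof}

\subsection{The Inductive Step}

\begin{prop}
\label{prop:step}
In Notation~\ref{not:step}, a labeling of $X$ and the data of Lemma~\ref{lem:binary} for $\beta$ determine a labeling of $X'$. It satisfies
\begin{equation}
\label{eq:stepgf}
  \sum_{N \subset X'} S_N(q) = q^s \, \Yo^{\inv}(q) \sum_{M \subset X} S_M(q).
\end{equation}
\end{prop}

\begin{proof}
In either step, each $S_B$ is $c$-stable and $e$-stable, and Lemma~\ref{lem:binary} provides bijections
\begin{equation}
\label{eq:Y}
  \Yo \to \Ap_c(\W_\beta), \qquad \Yn \to \Ap_e(\W_\beta).
\end{equation}
Each $S_M$ is also $c$-stable, because $c$ is a sum of numbers $c_t$.

Fix necklaces $M \subset X$ and $B \subset \W_\beta$. Lemma~\ref{lem:gluesets} applied to $S_M$ and $S_B$ produces sets $T_1,\ldots,T_h$. By Lemma~\ref{lem:gluenecklaces}, there are exactly $h$ necklaces over $(M,B)$. List them as $N_1,\ldots,N_h$ in the lexicographic order of their least words, and define
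\[ S_{N_j} \coloneqq s + T_j. \]
By the same two lemmas, $T_j$ is a $\freq(N_j)$-set. So is $S_{N_j}$, since $\freq(N_j)$ divides $\freq(B)$, hence $e$, hence $s$. By Lemma~\ref{lem:gluesets}(ii), $S_{N_j}$ is $c_t$-stable for every old type $t$, and it is also $e$-stable. This gives (a). Equation \eqref{eq:stepgf} follows from Lemma~\ref{lem:gluesets}(i) and the identity $(1-q^c)\sum_B S_B(q) = \Yo^{\inv}(q)$, which comes from \eqref{eq:Y}.

We next define $\nu$. Let $t$ be an old type, let $w \in X'_t$, and let $(\overline{w},y)$ be as in Lemma~\ref{lem:maj}. The labeling of $X$ and \eqref{eq:Y} convert $\overline{w}$ and $y$ into necklaces $M$ and $B$ together with a pair
\[ (\red(\overline{w}), \inv(y)) \in \Ap_{c_t}(S_M) \times \Ap_c(S_B). \]
Lemma~\ref{lem:gluesets}(ii) converts this pair into $(j,d)$ with $d \in \Ap_{c_t}(T_j)$. Set $\nu(w) \coloneqq N_j$. Every conversion is a bijection, and $\red(w) = s+d$ by \eqref{eq:old}. Thus (b) holds for $t$.

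If $t$ is the new type, then $c_t = e$ and $(\overline{w},y) \in X_{\mathrm{act}} \times \Yn$. We use Lemma~\ref{lem:interval} for the interval of active types, along with \eqref{eq:Y}, to obtain $M$, $B$, and a pair
\[ (\inv(y), \maj(\overline{w}) - o) \in \Ap_e(S_B) \times \Ap_c(S_M). \]
Lemma~\ref{lem:gluesets}(ii), with the two sets exchanged, converts this pair into $(j,d)$ with $d \in \Ap_e(T_j)$. Again set $\nu(w) \coloneqq N_j$. Now (b) follows from \eqref{eq:new}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:product}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We label every $\W_{\alpha,\delta}$ by induction on $n$. Begin with the labeling of $\{1^{\alpha_1}\}$, and apply Proposition~\ref{prop:step} to the steps $\sA_{\delta_2}, \sD_{r_2}, \ldots, \sA_{\delta_m}, \sD_{r_m}$. The two steps for the letter $\ell$ require binary words of lengths $a_{\ell-1}$ and $k_\ell + r_\ell$. These lengths are positive, and their sum is $\alpha_1 + \cdots + \alpha_\ell \le n$. Both are therefore less than $n$, so the hypothesis of Lemma~\ref{lem:binary} holds by induction. Since $n = \sum_t c_t$, part (i) follows from (a), and part (ii) is Lemma~\ref{lem:interval} for the interval of all types.

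For (iii), a non-constant binary word of content $(\beta_1,\beta_2)$ requires two steps, which call on binary words of lengths $\beta_1$ and $\beta_2$. Hence a binary word of length $b$ requires at most $2(b-1)$ steps in total, and a general word requires $O(n^2)$.

By (ii), the Ap\'ery set of any $S_N$ with respect to the length of $N$ consists of major indices. So $S_N$ contains all multiples of $\freq(N)$ beyond $\binom{n}{2}$, and it suffices to compute each function $\mu$ up to that bound. The necklaces over $(M,B)$ can be listed from the at most $c^2$ words of the set $Z$ in Lemma~\ref{lem:gluenecklaces}. Each step thus takes polynomial time.

In the forward direction, each recursive call returns a necklace together with its set. In the reverse direction, given $(N,d)$, we first decompose $N$ recursively into pairs $(M,B)$ and compute the set of each necklace that appears. We then undo the conversions in Proposition~\ref{prop:step}, starting from the last step. The type $t$ is recovered from \eqref{eq:apadd}.
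\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
By Theorem~\ref{thm:main}(ii), $\W_{\alpha,\delta}^{\maj}(q) = (1-q^n) \sum_N S_N(q)$. For the constant word $1^{\alpha_1}$ the sum is $1/(1-q^{\alpha_1})$. By \eqref{eq:stepgf} and \eqref{eq:qbinom}, the steps $\sA_{\delta_\ell}$ and $\sD_{r_\ell}$ multiply it by
\[
  q^{\delta_\ell(k_\ell-1)} \binom{a_{\ell-1}}{\delta_\ell}_q
  \qquad \text{and} \qquad
  \binom{k_\ell + r_\ell - 1}{r_\ell}_q,
\]
respectively.
\end{proof}

\begin{ex}
In Example~\ref{ex:intro}, the last step is $\sD_2$, applied to the single necklace $M = [1212]$ with $S_M = 2+2\bN$. Here $c=2$ and $\beta = (2,2)$, and the binary necklaces have $S_{[1122]} = \bN$ and $S_{[1212]} = 2+2\bN$. Gluing them to $M$ gives $S_{[121233]} = 2+\bN$ and $S_{[123123]} = 4+2\bN$.

Take $w = 233121$. Its cut is an old ascent, $\overline{w} = 2121$, and $\bin(w) = 2211$, so $y = 221$. Since $\phi^{-1}(y1) = 2121$, we get $B = [1212]$. The only necklace over $(M,B)$ is $[123123]$, and this is $\nu(w)$.
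\end{ex}

\begin{rem}
\label{rem:KW}
For each integer $j$, Theorem~\ref{thm:main} shows that $\nu$ restricts to a bijection
\[
  \{ w \in \W_{\alpha,\delta} : \maj(w) \equiv j \ (\mathrm{mod}\ n) \}
  \longrightarrow \{ N \subset \W_{\alpha,\delta} : \freq(N) \mid j \}.
\]
When $j=1$ the necklaces on the right are the primitive ones, which index a basis of the free Lie algebra. After summing over $\alpha$ and $\delta$, this equality of cardinalities is the one non-bijective step in the proof of the Kra\'skiewicz--Weyman theorem in \cite[\S3]{AS18b}.
\end{rem}

\section{A Graded Module}
\label{sec:module}

We now define the algebra in Theorem~\ref{thm:module} and show that it is assembled in the same way as $\W_{\alpha,\delta}$.

\begin{defn}
\label{def:R}
Let $x$ be a variable of degree $\alpha_1$. For $2 \le \ell \le m$, let $F_\ell, G_\ell, P_\ell, Q_\ell$ be monic polynomials in $z$ of degrees
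\[ \delta_\ell, \qquad a_{\ell-1} - \delta_\ell, \qquad k_\ell, \qquad r_\ell, \]
respectively. Their other coefficients are independent variables, graded so that each polynomial is homogeneous when $\deg z = 1$. Put
\[
  A_\ell \coloneqq x \, Q_2(0) \cdots Q_\ell(0), \qquad
  D_\ell \coloneqq F_2(0) \cdots F_\ell(0),
\]
which have degrees $a_\ell$ and $k_\ell$. Let $R$ be the $\bC$-algebra generated by $x$ and the coefficients, subject to the following identities in $z$ for $2 \le \ell \le m$:
\[
  F_\ell G_\ell = z^{a_{\ell-1}} + A_{\ell-1}, \qquad
  P_\ell Q_\ell = z^{k_\ell + r_\ell} + P_\ell(0) Q_\ell(0), \qquad
  P_\ell(0) = D_\ell.
\]
Finally, set $\theta \coloneqq A_m D_m$ and $\Delta \coloneqq \prod_{\ell=2}^m F_\ell(0)^{k_\ell - 1}$.
\end{defn}

\begin{ex}
For $\alpha = (2,2,2)$ and $\delta = (0,2,0)$, write $P_3 = z^2 + pz + x$. Eliminating the other variables leaves
\[
  R = \bC[p,x]/(p(p^2-2x)), \qquad \theta = x^2(p^2-x), \qquad \Delta = x,
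\]
with $\deg p = 1$ and $\deg x = 2$. The fiber $\theta = 1$ has three points on the line $p=0$ and six on the parabola $p^2 = 2x$. These are the two necklaces of Example~\ref{ex:intro}.
\end{ex}

\subsection{Gluing Curves}

By a \textit{curve} we mean a finitely generated, reduced, $\bN$-graded commutative $\bC$-algebra $K$ of dimension one with $K_0 = \bC$. The grading gives an action of $\bC^*$ on its variety, which consists of a fixed point, the \textit{origin}, and finitely many one-dimensional orbits. We call these orbits \textit{branches}. The \textit{frequency} of a branch is the order of its stabilizer. A \textit{parameter} is a homogeneous element of positive degree which vanishes only at the origin. Products of parameters are parameters. We write $U_c \subset \bC^*$ for the group of $c$-th roots of unity.

\begin{lem}
\label{lem:curve}
Let $K$ be a finitely generated $\bN$-graded commutative algebra with $K_0 = \bC$, and let $u \in K$ be homogeneous of degree $c \ge 1$. The following are equivalent.
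\begin{enumerate}
\item[(i)] $K$ is a curve and $u$ is a parameter.
\item[(ii)] $K$ is free of finite rank over the polynomial ring $\bC[u]$, and $K/(u-1)$ is reduced.
\end{enumerate}
In this case a branch of frequency $f$ meets the fiber $u=1$ in a single $U_c$-orbit, which has size $c/f$.
\end{lem}

\begin{proof}
The algebra $K/(u-1)$ is graded by $\bZ/c$, and the natural map $K[u^{-1}] \to K/(u-1)$ sends the component of degree $d$ bijectively onto the component of degree $d \bmod c$. Both nilradicals are homogeneous, since they are stable under $\bC^*$ and $U_c$, respectively. Hence one of these algebras is reduced if and only if the other is.

Assume (i). Then $K/(u)$ is finite-dimensional, so $K$ is finite over $\bC[u]$. The element $u$ vanishes on no component of the variety and $K$ is reduced, so $u$ is a nonzerodivisor. The graded $\bC[u]$-module $K$ is therefore free, and (ii) follows. Conversely, assume (ii). Then $K$ embeds in the reduced algebra $K[u^{-1}]$, it has dimension one, and $K/(u)$ is finite-dimensional. This gives (i).

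For the last statement, note that acting by $\lambda \in \bC^*$ multiplies the value of $u$ by $\lambda^c$.
\end{proof}

\begin{lem}
\label{lem:gluecurves}
Let $K$ and $K'$ be curves with parameters $u$ and $u'$ of the same degree $c$. Then $K'' \coloneqq (K \otimes K')/(u-u')$ is a curve with
\[ \Hilb(K'') = (1-q^c) \Hilb(K) \Hilb(K'), \]
and all parameters of $K$ and $K'$ are parameters of $K''$. Over a pair of branches with frequencies $f$ and $f'$ there lie $c/\lcm(f,f')$ branches of $K''$, each of frequency $\gcd(f,f')$.
\end{lem}

\begin{proof}
The algebra $K''$ is the tensor product of two graded free modules over $\bC[u]$. It is thus free, with the stated Hilbert series. Its fiber $u=1$ is the product of two reduced finite fibers, so $K''$ is a curve by Lemma~\ref{lem:curve}. If one coordinate of a point of $K''$ is the origin, then $u = u' = 0$, and the other coordinate is the origin as well. This proves the claim about parameters. Finally, the product of $U_c$-orbits of sizes $c/f$ and $c/f'$ splits into $c/\lcm(f,f')$ orbits of size $c/\gcd(f,f')$.
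\end{proof}

The curves that we glue come from the Grassmannian case of Springer's construction.

\begin{lem}
\label{lem:binarycurve}
Let $b \coloneqq \beta_1 + \beta_2 \ge 1$. Let $K_\beta$ be generated by the coefficients of monic polynomials $F$ and $G$ of degrees $\beta_1$ and $\beta_2$, graded as in Definition~\ref{def:R} and subject to $FG = z^b + F(0)G(0)$. Then $K_\beta$ is a curve with Hilbert series $\binom{b}{\beta_1}_q/(1-q^b)$. Each of $F(0)$ and $G(0)$ is a parameter or equals $1$. The branches correspond to the necklaces in $\W_\beta$, and the correspondence preserves frequency.
\end{lem}

\begin{proof}
If $FG = z^b$, then $F$ and $G$ are powers of $z$. So the $b$ non-leading coefficients of $FG$, of degrees $1,\ldots,b$, are a homogeneous system of parameters for the polynomial ring in the $b$ non-leading coefficients of $F$ and $G$. That ring is free over the subring they generate. Setting the first $b-1$ of them to zero shows that $K_\beta$ has the stated Hilbert series and is free of rank $\binom{b}{\beta_1}$ over $\bC[u]$, where $u \coloneqq F(0)G(0)$.

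The points with $u=1$ are the ways to distribute the roots of $z^b+1$ between $F$ and $G$. There are $\binom{b}{\beta_1}$ of them, so this fiber is reduced, and Lemma~\ref{lem:curve} applies. Reading the roots in circular order identifies the fiber with $\W_\beta$, and $U_b$ acts by rotation. Since $F(0)$ and $G(0)$ divide $u$, they vanish at no point other than the origin.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:module}}

Start with the curve $\bC[x]$. It has one branch, whose frequency $\alpha_1$ is that of the necklace $[1^{\alpha_1}]$. The algebra $R$ is obtained from it by performing, for $\ell = 2,\ldots,m$, the following two gluings:
\begin{itemize}
\item glue $K_{(\delta_\ell, \, a_{\ell-1}-\delta_\ell)}$ along the parameters $A_{\ell-1}$ and $F_\ell(0)G_\ell(0)$, of degree $a_{\ell-1}$;
\item glue $K_{(k_\ell, \, r_\ell)}$ along the parameters $D_\ell$ and $P_\ell(0)$, of degree $k_\ell$.
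\end{itemize}
These elements are indeed parameters, as each has positive degree and is a product of parameters and $1$'s. For the same reason $\theta$ is a parameter, and $\Delta$ is a parameter or equals $1$. By Lemmas~\ref{lem:curve} and~\ref{lem:gluecurves}, $R$ is a curve and is free of finite rank over $\bC[\theta]$. For each $\ell$, Definition~\ref{def:R} introduces $a_{\ell-1} + k_\ell + r_\ell$ variables and the same number of relations. Counting $x$, there is one more variable than there are relations, so $R$ is a complete intersection. This proves (i).

The two gluings have the same $\beta$ and $c$ as the steps $\sA_{\delta_\ell}$ and $\sD_{r_\ell}$ in Notation~\ref{not:step}. Comparing Lemma~\ref{lem:gluenecklaces} with Lemmas~\ref{lem:gluecurves} and~\ref{lem:binarycurve}, we obtain by induction a frequency-preserving bijection between the branches of $R$ and the necklaces in $\W_{\alpha,\delta}$. By Lemma~\ref{lem:curve}, the fiber $\theta=1$ is reduced, and it has one $C_n$-orbit of size $n/\freq(N) = \#N$ for each necklace $N$. This proves (ii).

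Lemmas~\ref{lem:gluecurves} and~\ref{lem:binarycurve} also give
\[
  \Hilb(R) = \frac{1}{1-q^{\alpha_1}} \prod_{\ell=2}^m
  \binom{a_{\ell-1}}{\delta_\ell}_q \,
  \frac{1-q^{k_\ell}}{1-q^{k_\ell+r_\ell}} \binom{k_\ell+r_\ell}{k_\ell}_q.
\]
The last two factors multiply to $\binom{k_\ell+r_\ell-1}{r_\ell}_q$. Since $\theta$ and $\Delta$ are nonzerodivisors, Theorem~\ref{thm:product} yields
\[ \Hilb(H_{\alpha,\delta}) = q^\eta (1-q^n) \Hilb(R) = \W_{\alpha,\delta}^{\maj}(q). \]

Choose a homogeneous basis of the free $\bC[\theta]$-module $\Delta R$. As $\sigma$ fixes $\theta$, this basis descends to eigenbases of $H_{\alpha,\delta}$ and of $\Delta R/(\theta-1)\Delta R$ with the same eigenvalues. The inclusion $\Delta R \subset R$ induces an equivariant map
\[ \Delta R/(\theta-1)\Delta R \longrightarrow R/(\theta-1). \]
It is surjective because $\Delta$ vanishes nowhere on the fiber, and it is then an isomorphism because both sides have the same dimension. By (ii), the right-hand side is the permutation representation $\bC\W_{\alpha,\delta}$. This proves (iii). \qed

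\medskip

By MacMahon's theorem \cite{Mac13}, the Hilbert series of the modules $H_{\alpha,\delta}$ for fixed $\alpha$ sum to the $q$-multinomial coefficient $\binom{n}{\alpha}_q$. This is also the Hilbert series of the module used in \cite{RSW04} for the unrefined CSP, which suggests a closer relationship.

\begin{prob}
Let $S_\alpha \subset S_n$ be the Young subgroup. Find a natural filtration of the $S_\alpha$-invariants in the coinvariant algebra of $S_n$, together with natural graded isomorphisms from its subquotients to the spaces $H_{\alpha,\delta}$.
\end{prob}

\end{document}
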